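\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem,xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\alg}{\ensuremath{\textsc{Alg}}\xspace}
\newcommand{\opt}{\ensuremath{\textsc{Opt}}\xspace}
\newcommand{\rht}{\ensuremath{\textsc{RandHeavyTest}}\xspace}
\newcommand{\ranked}{\ensuremath{\textsc{RankedTest}}\xspace}
\newcommand{\Tstop}{T_{\mathrm{stop}}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Randomized Online Exploration of Cycles:\\ A 1.26-Competitive Algorithm and Stronger Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
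\maketitle

\begin{abstract}
We study online graph exploration on cycles. An agent has to tour a weighted cycle whose edges it sees only upon reaching one of their endpoints. Balig\'acs, H\k{a}z\l{}a, and Volk (2026) proved that the optimal randomized competitive ratio for this problem lies between $1.115$ and $1.315$. We show that it lies between $1.207$ and $1.26$.

The upper bound comes from a new algorithm, \ranked, whose competitive ratio is exactly $63/50=1.26$. Its agent compares what it knows with what it might have known under other random choices, and uses the result to decide how much risk to take. The lower bound of $(1+\sqrt2)/2\approx1.207$ holds for all randomized algorithms. It was previously known only for forward-greedy algorithms, for which we raise it to $92/75\approx1.227$.
\end{abstract}

\section{Introduction}

Online graph exploration, due to Kalyanasundaram and Pruhs~\cite{KP94}, is the traveling salesperson problem without a map. An agent is placed at a vertex $s$ of an unknown connected undirected graph $G$ with non-negative edge weights. At each vertex it visits, it sees the weights of the incident edges and the identifiers of the neighbors. It pays the weight of every edge it traverses, and it has to come back to $s$ after visiting every vertex.

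We write $\alg(G)$ for the cost of an algorithm, regarding $s$ as part of the instance, and $\opt(G)$ for the length of a shortest closed walk through all vertices. A randomized algorithm is \emph{$\rho$-competitive} on a class of graphs if $\EE[\alg(G)]\le\rho\cdot\opt(G)$ on all instances from the class. Its \emph{competitive ratio} is the infimum of these $\rho$. The instance does not depend on the random choices, that is, the adversary is oblivious.

This paper is about cycles. An edge of a cycle is \emph{heavy} if it carries more than half of the total weight. An optimal tour avoids a heavy edge, and goes once around the cycle if there is none. An agent in front of a long edge therefore has two ways to lose: it may cross an edge that turns out to be heavy, or turn around at one that does not.

For deterministic algorithms, Asahiro et al.~\cite{AMMY10} placed the optimal ratio between $5/4$ and $3/2$, and Miyazaki, Morimoto, and Okabe~\cite{MMO09} determined it to be $(1+\sqrt3)/2\approx1.366$. Balig\'acs, H\k{a}z\l{}a, and Volk~\cite{BHV26} recently showed that randomized algorithms do better. Their algorithm $\rht_{0.5}$ has ratio at most $1+(3-\sqrt2)^2/8\approx1.3143$, and they proved a lower bound of about $1.1155$. To our knowledge, neither bound has been improved since. They also proved a lower bound of $(1+\sqrt2)/2$ for \emph{forward-greedy} algorithms, which never turn around at an edge that is visibly not heavy, and they named this value as a candidate for the optimal ratio.

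\subsection{Our results}

Our main result improves the upper bound of~\cite{BHV26}.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
The randomized algorithm \ranked has competitive ratio $\frac{63}{50}=1.26$ on cycles.
\end{restatable}

A sharper analysis of the earlier algorithm could not give this, because $\rht_\alpha$ has ratio at least $23/18>1.277$ for every $\alpha$ (Observation~\ref{obs:old}).

We also improve both lower bounds of~\cite{BHV26}.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
No randomized algorithm for exploring cycles has competitive ratio below $\frac{1+\sqrt2}{2}\approx1.207$.
\end{restatable}

\begin{restatable}{theorem}{thmgreedy}\label{thm:greedy}
No forward-greedy randomized algorithm for exploring cycles has competitive ratio below $\frac{92}{75}\approx1.227$.
\end{restatable}

We do not determine the optimal ratio, but the gap shrinks from about $0.199$ to about $0.053$. For forward-greedy algorithms, which include \ranked, it shrinks from about $0.107$ to $1/30$. Theorem~\ref{thm:greedy} also rules out the candidate $(1+\sqrt2)/2$ for this class.

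\subsection{Related work}

On general graphs with $n$ vertices, the $O(\log n)$ guarantee of Nearest Neighbor~\cite{RSL77} was recently improved to $O(\log n/\log\log n)$ by Balig\'acs~\cite{Bal26b} and by Klimm~\cite{Kli26}, and then to a constant by Balig\'acs, Coester, and Zbysi\'nski~\cite{BCZ26}. The best deterministic lower bound is $4$~\cite{Bal26a}. Other classes close to cycles have been studied as well, namely tadpole graphs~\cite{BFMW20} and unicyclic and cactus graphs~\cite{Fri21}.

The work closest to ours is~\cite{BHV26}. We take from it the description of a state by three numbers, the form of the crossing probability, and the method of stopping a supermartingale when the heavy edge appears. The quantity we call waste is central there too, and a bound on it goes back to~\cite{MMO09}. Letting an agent compute the distribution of its own position is familiar from fractional algorithms for layered graph traversal, see for example~\cite{BCR22}. In our setting only part of this distribution is available, since other executions may have seen edges that the agent has not. Geometrically growing distances, which we use for Theorem~\ref{thm:lower}, are a standard device in search problems, see for example~\cite{KRT96}.

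\subsection{Outline and overview of techniques}

Section~\ref{sec:algorithm} defines \ranked. Two examples show that the agent should take more risk at a vertex that almost all executions reach than at a vertex that many have turned away from. We achieve this by ordering the executions that reach a vertex by how much they have explored, and letting those beyond probability mass $4/5$ take more risk.

Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}. In Section~\ref{sec:strategy}, we reduce it to two estimates on the cost of turning around. The first is proved in Section~\ref{sec:potential} with potential functions. Unlike the potential in~\cite{BHV26}, our argument uses the length of the cycle, which the agent does not know. This helps because only a few risky edges fit close to that scale. The second estimate, proved in Section~\ref{sec:late}, uses the ordering of the executions.

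Section~\ref{sec:lower} contains the lower bounds. For Theorem~\ref{thm:lower}, we repeat one dilemma at many scales on a symmetric cycle, so that the losses accumulate. Theorem~\ref{thm:greedy} follows by averaging over four cycles.

\paragraph{Comment on AI usage.}
This paper was written by an AI system. No proof relies on a computer calculation.

\section{The algorithm \ranked}\label{sec:algorithm}

We use the terminology of~\cite{BHV26}. The visited vertices form a path, which $s$ splits into two \emph{arms}. After visiting a new vertex, the agent stands at the end of one arm. Let $a$ be the length of this arm and $b$ the weight of the untraversed edge in front of the agent. Let $d$ be the length of the other arm plus the weight of the untraversed edge at its end. We abbreviate
\[
x:=a+b,\qquad u:=b-a-d.
\]
In one \emph{step}, the agent either moves \emph{directly} across the edge in front of it, or \emph{backtracks} through $s$ and crosses the edge at the end of the other arm. A direct move costs $b$ and turns $(a,d)$ into $(x,d)$. A backtrack costs $a+d$ and turns $(a,d)$ into $(d,x)$. An algorithm is \emph{forward-greedy} if it moves directly whenever $u\le0$, with no restriction on its first move or on its moves once the last vertex is discovered.

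For $\alpha>0$, a step with \emph{tolerance} $\alpha$ is direct with probability
\begin{equation}\label{eq:rule}
p_\alpha:=\begin{cases}1&\text{if }u\le\alpha a,\\ \alpha a/u&\text{if }u>\alpha a.\end{cases}
\end{equation}
The algorithm $\rht_\alpha$ of~\cite{BHV26} starts along the lighter edge at $s$, makes steps with tolerance $\alpha$ until all vertices are visited, and returns along a shortest path. The next observation shows the limits of a fixed tolerance. We describe a cycle by listing its edge weights in cyclic order from $s$.

\begin{observation}\label{obs:old}
For every $\alpha>0$, the competitive ratio of $\rht_\alpha$ is at least $23/18$.
\end{observation}

\begin{proof}
Consider, for $k\to\infty$, the cycles
\[
\Gamma_k=(\tfrac1k,\dots,\tfrac1k,3,\tfrac2k),\qquad
\Gamma'_k=(\tfrac1k,\dots,\tfrac1k,2,7,\tfrac2k),
\]
each with $k$ edges of weight $1/k$. The agent traverses these $k$ edges first. On $\Gamma_k$, it then has $a=1$ and $u\to2$, and a direct move exceeds the optimum by $u$. So the ratio tends to $1+\min(\alpha,2)/2$, which settles the case $\alpha\ge1$.

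For $\alpha<1$, consider $\Gamma'_k$ in the limit, where $\opt=6$. With probability $1-\alpha$, the agent backtracks at the edge of weight $2$ and loses at least $2$. Otherwise it reaches the heavy edge with $a=3$ and loses $3\alpha$ in expectation. The total loss is at least $2(1-\alpha)+3\alpha^2\ge5/3$.
\end{proof}

On $\Gamma'_k$, the agent would like a large tolerance at the first long edge and a small one at the second. What distinguishes the two edges is the probability of reaching them. The agent cannot compute this probability in general, but it can compute the part contributed by executions that have explored no more than it has.

Say that the agent is in \emph{configuration} $(\sigma,i,j)$ if it has just reached the $i$-th vertex in direction $\sigma$ from $s$, and the arm in the opposite direction $\bar\sigma$ has $j$ vertices other than $s$. Let $\pi(\sigma,i,j)$ be the probability that this configuration occurs.

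\begin{definition}[\ranked]
The agent starts along the lighter edge at $s$, breaking a tie deterministically. In configuration $(\sigma,i,j)$, if unvisited vertices remain, it draws a fresh \emph{rank} $z$ uniformly from
\[
\Big[\sum_{j'<j}\pi(\sigma,i,j'),\ \sum_{j'\le j}\pi(\sigma,i,j')\Big]
\]
and makes a step with tolerance
\[
\alpha(z):=\begin{cases}7/20&\text{if }z\le4/5,\\ 6/5&\text{if }z>4/5.\end{cases}
\]
When all vertices are visited, it returns to $s$ along a shortest path.
\end{definition}

This definition is a recursion on $i+j$. The first move determines $\pi$ for $i+j=1$. Let $p(\sigma,i,j)$ be the probability of a direct move in a configuration, averaged over the rank. For $i+j\ge2$,
\[
\pi(\sigma,i,j)=\pi(\sigma,i-1,j)\,p(\sigma,i-1,j)+\pi(\bar\sigma,j,i-1)\bigl(1-p(\bar\sigma,j,i-1)\bigr),
\]
where we omit terms whose configuration has second entry $0$ or probability $0$. By induction, the values $\pi(\sigma,i,j')$ with $j'\le j$ depend only on the first $i$ edges in direction $\sigma$ and the first $j+1$ edges in direction $\bar\sigma$. The agent knows all of these. Hence \ranked is an online algorithm, and dynamic programming implements it with polynomially many arithmetic operations. It is forward-greedy by~\eqref{eq:rule}.

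\section{Analysis of \ranked}\label{sec:analysis}

This section is devoted to the main result.

\thmmain*

Throughout the section, \alg denotes \ranked. We write $t^+:=\max(t,0)$ and use the constants
\[
\kappa:=\frac7{20},\qquad c:=\frac49,\qquad \beta:=\frac{13}{25},\qquad \ell:=\frac2{2+\kappa}=\frac{40}{47}.
\]
For $m\in[0,1]$, let
\[
h(m):=\int_0^m\alpha(z)\,dz=\begin{cases}\kappa m&\text{if }m\le4/5,\\ \beta-\frac65(1-m)&\text{if }m\ge4/5.\end{cases}
\]
On the cycle $\Gamma_k$ from Observation~\ref{obs:old}, the rank at the heavy edge is uniform on $[0,1]$. So the ratio on $\Gamma_k$ tends to $1+h(1)/2=1+\beta/2=63/50$. It remains to prove the upper bound.

\subsection{Proof strategy}\label{sec:strategy}

Fix a cycle $\Gamma$ of total weight $2H$. If its largest edge weight is $w_{\max}$, then
\[
\opt(\Gamma)=\min\{2H,\ 2(2H-w_{\max})\}.
\]
Let $w$ be the larger of the two weights at $s$. If $w\ge H$, the agent never backtracks and pays at most $2(2H-w)=\opt(\Gamma)$. We therefore assume $w<H$.

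Choose an edge $e^*$ that contains the point opposite to $s$. That is, $\Gamma-e^*$ consists of two paths from $s$, the \emph{long side} and the \emph{short side}, whose lengths $A$ and $B$ satisfy
\[
B\le A\le H.
\]
Since $w<H$, the edge $e^*$ is not incident to $s$. No other edge can be heavy. Let $\Tstop$ be the first time the agent reaches an endpoint of $e^*$, and call the step made there the \emph{critical step}. We set
\[
m:=\Pr[\text{the agent is on the long side at time }\Tstop].
\]

The \emph{waste} $W_t$ at time $t$ is the cost so far minus the current value of $a$. A direct move leaves it unchanged, and a backtrack increases it by $2a$. We write $W:=W_{\Tstop}$.

It is convenient to start the process at $a=d=0$. If $w>0$, we pretend that the agent first faces the edge of weight $w$ and backtracks at no cost, which gives $(a,d)=(0,w)$. Its actual first move is then a direct move. These steps obey~\eqref{eq:rule} for every tolerance, as well as the update rules for $a$, $d$ and the waste.

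Call a step \emph{risky} if $u>\kappa a$. The agent backtracks only in risky steps. Let $q$ be the probability of backtracking, conditioned on the history and the rank. Every risky step satisfies
\begin{equation}\label{eq:risky}
q\le1-\frac{\kappa a}{u},\qquad x>(2+\kappa)a+d,\qquad 2a\le\ell(x-d).
\end{equation}
Note also that $\max(a,d)$ is always the largest value of $x$ among the steps made so far.

\begin{observation}\label{obs:rank}
Let $v\ne s$ be a vertex, let $G_v$ be the event that $v$ is visited no later than $\Tstop$, and let $z$ be the rank drawn at $v$. Then $\Pr[G_v\text{ and }z\in I]=|I|$ for every interval $I\subseteq[0,\Pr[G_v]]$. On $G_v$, the value of $d$ at $v$ is almost surely a non-decreasing function of $z$.
\end{observation}

\begin{proof}
Let $v$ be the $i$-th vertex of the side in direction $\sigma$, and let the other side have $J$ vertices other than $s$. Then $G_v$ is the disjoint union of the events that $(\sigma,i,j)$ occurs, for $j<J$. Their rank intervals are consecutive and start at $0$, and the length of each is the probability of its event. The value of $d$ is non-decreasing in $j$.
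\end{proof}

We call a backtrack before the critical step \emph{late} if it has $x>B$.

\begin{observation}\label{obs:late}
An execution has at most one late backtrack, and it takes place on the long side. The probability that there is one is at most $1-m$.
\end{observation}

\begin{proof}
Before the critical step, all steps on the short side have $x\le B$. So a late backtrack leads from the long side to the short side, and it results in $d>B$. The agent then meets no risky step until it reaches the end of the short side.
\end{proof}

For $T\in[0,H]$, define the \emph{charge} of a backtrack as
\[
\chi_T:=\bigl(2a-2(x-T)^+\bigr)^+.
\]
This is the full waste $2a$ if $x\le T$, and it decreases to zero as $x$ grows beyond $T$. Let $K_T$ be the total charge of all backtracks up to and including the critical step.

\begin{lemma}\label{lem:cost}
If $e^*$ is not heavy, then $\opt(\Gamma)=2H$ and $\alg(\Gamma)\le\opt(\Gamma)+K_H$. If $e^*$ is heavy, then $\opt(\Gamma)=2(A+B)$ and
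\[
\EE[\alg(\Gamma)]\le\opt(\Gamma)+\EE[W]+A\,h(m)+B\,h(1-m).
\]
\end{lemma}

\begin{proof}
Let $b$ be the weight of $e^*$, so that $A+b+B=2H$. The critical step has $x\ge H$, and all other edges have weight at most $H$. Hence all subsequent steps are direct. The total cost is therefore at most $W+A+b+B$ if the critical step is direct, and at most $W+2(A+B)$ otherwise.

Suppose that $b\le H$. The backtracks before the critical step have $x\le H$, so their charges sum to $W$. A backtrack in the critical step has charge $2(H-b)=2(A+B)-2H$. This proves the first claim.

Now suppose that $b>H$. A direct critical step adds $b-A-B$ to the bound $W+\opt(\Gamma)$. In that step, $d$ is at most the length of the opposite side, so $u\ge b-A-B>0$. By~\eqref{eq:rule}, the expected addition given the history and the rank $z$ is at most $\alpha(z)\,a$. The claim follows by applying Observation~\ref{obs:rank} to both endpoints of $e^*$.
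\end{proof}

We can now state what is needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:roadmap}
Suppose that
\begin{enumerate}[label=(\alph*)]
\item\label{cond:a} $\EE[K_T]\le\frac{29}{56}\,T$ for every $T\in[0,H]$, and
\item\label{cond:b} $\EE[W]\le\bigl(c+\frac6{25}\bigr)B+\min\{c,\ \beta-\kappa m\}\,(A-B)$.
\end{enumerate}
Then $\EE[\alg(\Gamma)]\le(1+\beta/2)\cdot\opt(\Gamma)$.
\end{lemma}

\begin{proof}
If $e^*$ is not heavy, use Lemma~\ref{lem:cost} and~\ref{cond:a} with $T=H$, noting that $29/56<\beta$. If $e^*$ is heavy, it suffices to show that
\[
\Delta:=\EE[W]+A\,h(m)+B\,h(1-m)\le\beta(A+B).
\]

\textbf{Case 1: $1/5\le m\le4/5$.} By~\ref{cond:b},
\[
\Delta=\EE[W]+\kappa m(A-B)+\kappa B\le\beta(A-B)+\bigl(c+\tfrac6{25}+\kappa\bigr)B.
\]
This is enough because $c+\frac6{25}+\kappa<1.035<2\beta$.

\textbf{Case 2: $m<1/5$.} Here $\Delta=\EE[W]+m(\kappa A-\frac65B)+\beta B$. If $\kappa A\le\frac65B$, we conclude with $\EE[W]\le\EE[K_A]\le\beta A$. Otherwise, \ref{cond:b} gives
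\[
\Delta-\beta B\le cA+\tfrac6{25}B+\tfrac15\bigl(\kappa A-\tfrac65B\bigr)=\bigl(c+\tfrac7{100}\bigr)A\le\beta A.
\]

\textbf{Case 3: $m>4/5$.} The backtracks that are not late contribute at most $K_B$ to $W$. A late backtrack contributes at most $\ell A$ by~\eqref{eq:risky}. So $\EE[W]\le\frac{29}{56}B+(1-m)\ell A$ by~\ref{cond:a} and Observation~\ref{obs:late}. Using $\ell<\frac65$, $A\ge B$ and $\ell-\frac65+\kappa=\frac1{940}$, we obtain
\[
\Delta\le\beta A+\tfrac{29}{56}B+(1-m)\bigl((\ell-\tfrac65)A+\kappa B\bigr)
\le\beta A+\bigl(\tfrac{29}{56}+\tfrac1{940}\bigr)B\le\beta(A+B).\qedhere
\]
\end{proof}

\subsection{The potential functions}\label{sec:potential}

In this subsection we prove condition~\ref{cond:a}. The ranks play no role here, since we use only that backtracks happen in risky steps and satisfy~\eqref{eq:risky}. We first collect the necessary inequalities. Let
\[
\mathcal P:=\bigl\{(\tfrac23,\tfrac1{14}),\ (c,\tfrac6{25})\bigr\}.
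\]

\begin{lemma}\label{lem:ineq}
Every risky step satisfies
\begin{enumerate}[label=(\roman*)]
\item\label{i1} $2aq\le c(x-d)$,
\item\label{i2} $2aq\le c(x-a-d)+\frac17(x-d)$,
\item\label{i3} $q\bigl(2a-c(x-d)\bigr)\le\frac7{45}(x-d)$,
\item\label{i4} $q\bigl(2a-\psi(x-d)\bigr)\le\mu(x-a-d)$ for both $(\psi,\mu)\in\mathcal P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $x-d=2a+u$ and $x-a-d=a+u$, so all right-hand sides are positive. This settles the case $a=0$. For $a>0$, put $\xi:=u/a$. The left-hand sides are proportional to $q$, so it suffices to consider $q=1-\kappa/\xi$. After clearing denominators, each inequality states that the quadratic below is non-negative.
\[
\begin{array}{l|l|r}
\text{inequality}&\text{quadratic}&\text{discriminant}\\\hline
\text{(i)}&4\xi^2-10\xi+6.3&-0.8\\
\text{(ii)}&37\xi^2-80\xi+44.1&-126.8\\
\text{(iii)}&27\xi^2-43\xi+17.5&-41\\
\text{(iv), }\psi=2/3&31\xi^2-34.8\xi+9.8&-4.16\\
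\text{(iv), }\psi=c&22\xi^2-33\xi+12.5&-11
\end{array}
\]
All decimals are exact, and all discriminants are negative.
\end{proof}

For $\tau\ge0$, let $S(\tau)$ be the first time at which the upcoming step has $x>\tau$ or is critical. This is a bounded stopping time, and $\max(a,d)\le\tau$ holds at time $S(\tau)$. The first potential controls the waste up to this time.

\begin{lemma}\label{lem:early}
Let $D$ be the value of $d$ at time $S(\tau)$. Then $\EE[W_{S(\tau)}]\le\psi\,\EE[D]+\mu\tau$ for both $(\psi,\mu)\in\mathcal P$.
\end{lemma}

\begin{proof}
Let $\Phi_t:=W_t-\psi d-\mu\max(a,d)$, with $a$ and $d$ taken at time $t$. Initially $\Phi=0$. A step that is not risky is direct and does not increase $\Phi$. In a risky step, $\max(a,d)$ becomes $x$ under both outcomes, so it grows by at least $x-a-d$. The expected change of $\Phi$ is thus at most
\[
q\bigl(2a-\psi(x-d)\bigr)-\mu(x-a-d)\le0,
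\]
by Lemma~\ref{lem:ineq}\ref{i4}. Hence $\Phi$ is a supermartingale, and optional stopping gives $\EE[\Phi_{S(\tau)}]\le0$.
\end{proof}

We use this bound up to scale $T/4$ and then switch to a second potential, which depends on $T$.

\begin{lemma}\label{lem:charge}
We have $\EE[K_T]\le\frac{29}{56}\,T$ for every $T\in[0,H]$.
\end{lemma}

\begin{proof}
For $T=0$, all charges vanish. Otherwise, scale the weights so that $T=1$, and write $\chi:=\chi_1$.

\textbf{A single step.} For a risky step, let $R:=q\chi+c(1-x)^+$. We claim that
\begin{align}
R&\le c(1-d)^+,\label{eq:R1}\\
R&\le c(1-a)^++\tfrac17(1-4d)^+,\label{eq:R2}\\
R&\le c(1-a)^+\qquad\text{if }a\ge\tfrac12.\label{eq:R3}
\end{align}
If $\chi=0$, all three follow from $x\ge\max(a,d)$. So let $\chi>0$, which implies $a>0$, and put $\bar x:=\min(x,1)$. Then $\chi=2a\eta$ with $\eta:=1-(x-\bar x)/a\in(0,1]$. Every $t\ge a$ satisfies $\eta t\le t-(x-\bar x)$, and this applies to $t=x-d$ and to $t=x-a-d$. Multiplying parts~\ref{i1} and~\ref{i2} of Lemma~\ref{lem:ineq} by $\eta$ therefore gives
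\[
q\chi\le c(\bar x-d),\qquad q\chi\le c(\bar x-a-d)+\tfrac17(\bar x-d).
\]
Add $c(1-\bar x)$ to both inequalities. The first gives~\eqref{eq:R1}. The second gives $R\le c(1-a)-cd+\frac17(1-d)$, which implies~\eqref{eq:R2} because $c\ge\frac37$.

If $a\ge\frac12$, then $x>1$ by~\eqref{eq:risky}. Hence $0<\chi=2(1-b)\le2(1-a-u)$. Moreover, $q\le1-\kappa a/u\le u/(4\kappa a)$. This proves~\eqref{eq:R3}, since
\[
R=q\chi\le\frac{u(1-a-u)}{2\kappa a}\le\frac{(1-a)^2}{8\kappa a}\le\frac5{14}(1-a)\le c(1-a).
\]

\textbf{The potential.} Let $S:=S(\frac14)$. The step made at time $S$ has $x>\frac14$, also if it is critical, as $H\ge1$. After it, $\max(a,d)>\frac14$. So every risky step from time $S$ on has $x>\frac14$.

At any time from $S$ on, consider the most recent risky step made since $S$. If it exists and was direct, let $y$ be its value of $x$. In this case $\max(d,\frac14)<y\le a$. Otherwise, $y$ is undefined. Set
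\[
U:=\begin{cases}
c(1-d)^++\frac1{20}(1-4d)^+&\text{if $y$ is undefined},\\[1mm]
c(1-y)+\min\bigl\{c(y-d),\ \frac17(1-4d)^+\bigr\}&\text{if }y\le\frac12,\\[1mm]
c(1-y)^+&\text{if }y>\frac12.
\end{cases}
\]
Then $U\ge0$. We show that in each step, the expected charge plus the expected new value of $U$ is at most the old value of $U$. Steps that are not risky incur no charge and leave $U$ unchanged. So consider a risky step. If the agent backtracks, the new value of $U$ is $c(1-x)^+$, because $x>\frac14$.

\textbf{Case 1: $x>\frac12$.} A direct move also leads to the value $c(1-x)^+$, so we need $R\le U$. If $y$ is undefined, this follows from~\eqref{eq:R1}. If $y\le\frac12$, it follows from~\eqref{eq:R1} and~\eqref{eq:R2}, as $d<y\le a$. If $y>\frac12$, it follows from~\eqref{eq:R3}.

\textbf{Case 2: $x\le\frac12$.} Here $y$ is undefined, since otherwise $x>2a\ge2y>\frac12$. A direct move leads to the value $c(1-x)+\delta$, where $\delta:=\min\{c(x-d),\frac17(1-4d)^+\}$. Write $\delta=\theta c(x-d)$ with $\theta\in[0,1]$. By parts~\ref{i1} and~\ref{i3} of Lemma~\ref{lem:ineq},
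\begin{align*}
2aq+(1-q)\delta&=(1-\theta)\,2aq+\theta\Bigl(c(x-d)+q\bigl(2a-c(x-d)\bigr)\Bigr)\\
&\le c(x-d)+\tfrac7{45}\theta(x-d)=c(x-d)+\tfrac7{20}\delta\le c(x-d)+\tfrac1{20}(1-4d)^+.
\end{align*}
Adding $c(1-x)$ gives the required inequality.

\textbf{Conclusion.} Let $D\le\frac14$ be the value of $d$ at time $S$. The charges before $S$ sum to $W_S$. The remaining charges have expected sum at most the expectation of $U$ at time $S$. By Lemma~\ref{lem:early} with $(\psi,\mu)=(\frac23,\frac1{14})$,
\[
\EE[K_1]\le\EE\Bigl[\tfrac23D+\tfrac1{56}+c(1-D)+\tfrac1{20}(1-4D)\Bigr].
\]
The coefficient of $D$ is $\frac1{45}>0$. So the expression is largest at $D=\frac14$, where it equals $\frac16+\frac1{56}+\frac13=\frac{29}{56}$.
\end{proof}

\subsection{The late backtrack}\label{sec:late}

It remains to verify condition~\ref{cond:b}. This is where the larger tolerance of the high ranks pays off.

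\begin{lemma}\label{lem:late}
We have $\EE[W]\le\bigl(c+\frac6{25}\bigr)B+\min\{c,\ \beta-\kappa m\}\,(A-B)$.
\end{lemma}

\begin{proof}
Let $S:=S(B)$, let $\mathcal F_S$ be the history up to time $S$, and let $D\le B$ be the value of $d$ at that time. Every backtrack from time $S$ on and before the critical step is late. By Observation~\ref{obs:late} there is at most one, so it has $d=D$ and $D\le B<x\le A$. Define $Y:=2a/(A-D)$ using the value of $a$ at the late backtrack, and $Y:=0$ if there is none. Then
\[
W=W_S+Y(B-D)+Y(A-B).
\]
We will prove that
\begin{equation}\label{eq:Y}
\EE[Y\mid\mathcal F_S]\le c\qquad\text{and}\qquad\EE[(Y-\kappa)^+]\le0.17=\beta-\kappa.
\end{equation}
This suffices. The first bound and Lemma~\ref{lem:early} with $(\psi,\mu)=(c,\frac6{25})$ give
\[
\EE[W_S+Y(B-D)]\le c\,\EE[D]+\tfrac6{25}B+c\,\EE[B-D]=\bigl(c+\tfrac6{25}\bigr)B.
\]
The first bound also gives $\EE[Y]\le c$. The second bound and Observation~\ref{obs:late} give $\EE[Y]\le\kappa(1-m)+\beta-\kappa=\beta-\kappa m$.

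To prove~\eqref{eq:Y}, we may assume that $Y>0$ with positive probability. Let $v$ be the last vertex of the long side at which a late backtrack has positive probability. Let $a_v>0$ and $x_v>B$ be the values of $a$ and $x$ at $v$. By~\eqref{eq:risky}, $a_v<A/(2+\kappa)$. A late backtrack at an earlier vertex has $x\le a_v$, and hence
\begin{equation}\label{eq:earlier}
Y\le\frac{\ell(a_v-D)}{A-D}\le\frac{\ell}{2+\kappa}=\frac{800}{2209}<\kappa+0.013<c.
\end{equation}
An execution that reaches $v$ before $\Tstop$ has had no late backtrack yet, and it makes its step at $v$ no earlier than time $S$. Put $\xi:=u/a_v$ for this step. A backtrack at $v$ results in
\begin{equation}\label{eq:atv}
Y\le\frac{2a_v}{x_v-D}=\frac2{2+\xi}.
\end{equation}
By Lemma~\ref{lem:ineq}\ref{i1}, the expectation of $Y$ given the history up to $v$ is therefore at most $c$. Executions that do not reach $v$ before $\Tstop$ have $Y<c$ by~\eqref{eq:earlier}. This proves the first part of~\eqref{eq:Y}.

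For the second part, let $\varphi_\alpha(\xi):=0$ for $\xi\le\alpha$, and
\[
\varphi_\alpha(\xi):=\Bigl(1-\frac\alpha\xi\Bigr)\Bigl(\frac2{2+\xi}-\kappa\Bigr)^+
=\frac{(\xi-\alpha)(1.3-0.35\xi)^+}{\xi(2+\xi)}\qquad\text{for }\xi>\alpha.
\]
Let $M:=\Pr[G_v]$. By Observation~\ref{obs:rank}, $\xi$ is a non-increasing function $\xi(z)$ of the rank $z\in[0,M]$ at $v$. Together with~\eqref{eq:earlier} and~\eqref{eq:atv}, the same observation gives
\[
\EE[(Y-\kappa)^+]\le\int_0^1f(z)\,dz,\qquad\text{where}\quad
f(z):=\begin{cases}\varphi_{\alpha(z)}(\xi(z))&\text{if }z\le M,\\ 0.013&\text{if }z>M.\end{cases}
\]
We use three bounds. Each follows from the non-negativity of the quadratic next to it.
\[
\begin{array}{ll|l}
\varphi_\kappa(\xi)\le0.208&\text{for all }\xi&0.558\,\xi^2-1.0065\,\xi+0.455\\
\varphi_\kappa(\xi)\le0.195&\text{for }\xi\ge6/5&0.545\,\xi^2-1.0325\,\xi+0.455\\
\varphi_{6/5}(\xi)\le0.07&\text{for all }\xi&0.42\,\xi^2-1.58\,\xi+1.56
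\end{array}
\]
The first and third quadratics have no real root, as $1.0065^2<1.01556$ and $1.58^2<2.6208$. The second equals $0.0008$ at $\xi=6/5$ and increases from there.

Suppose first that no $z\in(\frac45,M]$ has $\xi(z)>\frac65$. Then $f\le0.013$ on $(\frac45,1]$, and
\[
\int_0^1f(z)\,dz\le\tfrac45\cdot0.208+\tfrac15\cdot0.013=0.169.
\]
Otherwise, $\xi(z)>\frac65$ for all $z\le\frac45$ by monotonicity, and
\[
\int_0^1f(z)\,dz\le\tfrac45\cdot0.195+\tfrac15\cdot0.07=0.17.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:charge} and~\ref{lem:late} supply the two conditions of Lemma~\ref{lem:roadmap}, so Theorem~\ref{thm:main} is proved.

\section{Lower bounds for randomized algorithms}\label{sec:lower}

Both proofs compare the behavior of an algorithm on finitely many cycles. To keep the identifiers from revealing anything, we assign them by a uniformly random injection into one sufficiently large finite set. A competitive guarantee holds for each assignment, and hence on average. Equivalently, we hand out the entries of a random sequence of distinct identifiers in the order in which the vertices are discovered. We use the same sequence and the same random bits on all cycles. Then two executions make the same moves as long as the edges revealed to them form the same weighted path.

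\thmlower*

\begin{proof}
Let \alg be $(1+r)$-competitive. Fix an integer $n\ge1$ and let $\gamma:=3+\sqrt2$. We attach two identical paths to $s$. Each has \emph{levels} $0,\dots,n$, and each level consists of two vertices joined by an edge of weight $0$. An edge of weight $1$ leads from $s$ to level $0$. An edge of weight $b_i:=(2+\sqrt2)\gamma^i$ leads from level $i$ to level $i+1$. Thus level $i$ is at distance $\gamma^i$ from $s$. Let $\Gamma$ be the cycle obtained by joining the ends of the two paths with an edge of weight $0$.

Consider the execution on $\Gamma$. Let $\gamma^i+X_i$ be the cost paid up to the first visit of level $i$, and put $w_i:=\EE[X_i]/\gamma^i\ge0$. The total cost is at least $2\gamma^n+X_n$, while $\opt(\Gamma)=2\gamma^n$. Therefore
\begin{equation}\label{eq:lb1}
w_n\le2r.
\end{equation}
For $i<n$, let $E_i$ be the event that the agent visits level $i$ on both paths before it first visits level $i+1$, and let $q_i:=\Pr[E_i]$. Between its first visits of levels $i$ and $i+1$, the agent pays at least $b_i$, and at least $b_i+2\gamma^i$ on $E_i$. Hence
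\begin{equation}\label{eq:lb2}
\gamma w_{i+1}\ge w_i+2q_i.
\end{equation}

For $i<n$, let $\Gamma^{(i)}$ be obtained by cutting both paths after level $i$ and joining their ends with an edge of weight $b_i$. This edge is heavy, so $\opt(\Gamma^{(i)})=4\gamma^i$. The executions on $\Gamma^{(i)}$ and $\Gamma$ agree up to and including the first move that crosses an edge of weight $b_i$ or enters level $i$ on the second path. Indeed, before this move the zero-weight edge in level $i$ of the second path is hidden, so the revealed edges form the same path in both cycles.

After this move, the agent on $\Gamma^{(i)}$ is at distance $\gamma^i$ from $s$. Its total cost is thus at least $X_i+4\gamma^i$ on $E_i$, and at least $X_i+2\gamma^i+b_i=X_i+(4+\sqrt2)\gamma^i$ otherwise. Consequently,
\begin{equation}\label{eq:lb3}
w_i+\sqrt2\,(1-q_i)\le4r.
\end{equation}

Eliminating $q_i$ from~\eqref{eq:lb2} and~\eqref{eq:lb3} gives $\gamma w_{i+1}\ge(1+\sqrt2)w_i+2-4\sqrt2\,r$. With $w^*:=1-2\sqrt2\,r$ and $\theta:=(1+\sqrt2)/\gamma<1$, this reads
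\[
w_{i+1}-w^*\ge\theta\,(w_i-w^*).
\]
Since $w_0-w^*\ge-1$, inequality~\eqref{eq:lb1} yields $2r\ge1-2\sqrt2\,r-\theta^n$. Letting $n\to\infty$, we obtain $r\ge1/(2+2\sqrt2)=(\sqrt2-1)/2$.
\end{proof}

A forward-greedy agent can be steered in a direction of our choice, as observed in~\cite{BHV26}. We use their gadget for this and then confront the agent with two decisions in a row.

\thmgreedy*

\begin{proof}
Let \alg be forward-greedy and $\rho$-competitive, where we may assume $\rho\le2$. Let $\epsilon=1/k$ for an integer $k\ge2$, and let $F$ stand for $k^2$ consecutive edges of weight $\epsilon^2$. Consider the cycles
\begin{align*}
\Lambda_1&=(F,2,0,0,\epsilon),&\Lambda_3&=(F,2,0,0,7,1-\epsilon,\epsilon),\\
\Lambda_2&=(F,2,5,0,0,\epsilon),&\Lambda_4&=(F,2,5,0,0,7,1-\epsilon,\epsilon).
\end{align*}
From $s$, they all look like the cycle $(\epsilon^2,0,0,\epsilon)$, whose optimum is $2\epsilon^2$. So the agent starts with the edge of weight $\epsilon$ with probability at most $4\epsilon$. Otherwise, being forward-greedy, it traverses all of $F$ and faces the edge of weight $2$. On $\Lambda_4$, exactly one of the following then happens.
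\begin{itemize}
\item It crosses the edge of weight $2$. Then it crosses the edge of weight $5$ (event $O_1$) or backtracks there (event $O_2$).
\item It backtracks, and moves directly across the edge of weight $1-\epsilon$ because $d=3$. Then it crosses the edge of weight $7$ (event $O_3$) or backtracks there (event $O_4$).
\end{itemize}
The decision at weight $2$ is the same on all four cycles. The choice between $O_1$ and $O_2$ is the same on $\Lambda_2$ and $\Lambda_4$. The choice between $O_3$ and $O_4$ is the same on $\Lambda_3$ and $\Lambda_4$.

We obtain the following lower bounds on the cost. Each entry is either at most the optimum, or it is the cost of the moves just described plus a lower bound on completing the tour.
\[
\begin{array}{c|cccc|c|c}
&O_1&O_2&O_3&O_4&\opt&\text{multiplier}\\\hline
\Lambda_1&3&3&2&2&2+2\epsilon&16\\
\Lambda_2&8&6&8&8&6+2\epsilon&9\\
\Lambda_3&8&8&13&10&8&2\\
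\Lambda_4&16&22&18&20&16&3
\end{array}
\]
For example, on $\Lambda_3$ under $O_3$, the agent pays $2$ until it is back at $s$, then $1+7$, and at least $3$ to return. On $\Lambda_4$ under $O_2$, it pays $6$ until it is back at $s$, and it still has to visit a vertex at distance $8$ and return.

With the given multipliers, each of the columns $O_1,\dots,O_4$ sums to $184$, and the optima sum to $150+50\epsilon$. Hence $184\,(1-4\epsilon)\le\rho\,(150+50\epsilon)$. Letting $\epsilon\to0$ gives $\rho\ge92/75$.
\end{proof}

\section{Concluding remarks}

The optimal randomized competitive ratio on cycles lies in $[(1+\sqrt2)/2,\ 63/50]$, and for forward-greedy algorithms it lies in $[92/75,\ 63/50]$. Both exact values remain open. Our analysis of \ranked is tight, but its parameters were chosen to keep the verification short, and we do not claim that they are the best ones.

The upper bound of~\cite{BHV26} also holds against an adversary with limited adaptivity. We make no such claim for Theorem~\ref{thm:main}, whose proof needs all executions to take place on the same cycle.

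Finally, it was asked in~\cite{BHV26} whether an optimal algorithm can be forward-greedy. By Theorem~\ref{thm:greedy}, any algorithm with ratio below $92/75$ would show that it cannot. In particular, if Theorem~\ref{thm:lower} is tight, then an optimal agent must sometimes turn away from an edge that it knows is not heavy.

\end{document}
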